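\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title{A short construction of non-isentropic cavity flows for all adiabatic indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jenssen and Tsikkou proved that the multi-d compressible Euler system has
non-isentropic, self-similar solutions in which a central vacuum region collapses.
Their argument rests on ten algebraic conditions, checked for six choices of the
parameters. We give a short proof of their theorem which applies in every dimension
$n\geq2$ and for every adiabatic index $\gamma>1$.

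The density exponent is chosen so that the pressure is uniform at collapse, and the
logarithmic derivative of the velocity profile is used as a phase variable. The trapping
regions are then a rectangle and a triangle, and their invariance follows from two
linear inequalities for the similarity exponent. The rectangle also yields
$C^1$ regularity across the sonic point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}
\subsection{Setting and aim}
We consider an inviscid gas in $\RR^n$ with density $\rho$, velocity ${\bf u}$,
specific internal energy $\eps$, and specific total energy
$\mathcal E=\eps+\frac12|{\bf u}|^2$. Its motion obeys the Euler system
\begin{align}
 \rho_t+\dv(\rho{\bf u})&=0,\label{e1}\\
 (\rho{\bf u})_t+\dv(\rho{\bf u}\otimes{\bf u})+\grad p&=0,\label{e2}\\
 (\rho\mathcal E)_t+\dv((\rho\mathcal E+p){\bf u})&=0.\label{e3}
\end{align}
The gas is ideal and polytropic. Thus the pressure is $p=(\gamma-1)\rho\eps$ with
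$\gamma>1$, the sound speed is $c=\sqrt{\gamma p/\rho}$, and the specific entropy is
$S=c_v\log(p\rho^{-\gamma})+\text{const}$, with $c_v>0$.

Let $r=|{\bf x}|$ and $m:=n-1$. For radial $C^1$ flows with
${\bf u}=u(t,r)\frac{\bf x}{r}$ and $\rho,c>0$, the system is equivalent to
\begin{align}
 (\partial_t+u\partial_r)\log\rho+\big(u_r+\tfrac{mu}{r}\big)&=0,\label{mass}\\
 (\partial_t+u\partial_r)u+\tfrac1\rho p_r&=0,\label{mom}\\
 (\partial_t+u\partial_r)\log c^2+(\gamma-1)\big(u_r+\tfrac{mu}{r}\big)&=0.\label{ener}
\end{align}
In the notation of \cite{laz,jt}, such a flow is self-similar if
\begin{equation}\label{ansatz}
 \rho=r^\kappa R(x),\qquad
 u=-\frac{r^{1-\lambda}}{\lambda}\frac{V(x)}{x},\qquad
 c=-\frac{r^{1-\lambda}}{\lambda}\frac{C(x)}{x},\qquad
 x=\frac{t}{r^\lambda}.
\end{equation}

Guderley \cite{gud} reduced the study of these flows to a phase plane analysis for
$(V,C)$ and applied it to converging shocks. Collapsing cavities in isentropic flow were
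treated in the same framework by Hunter \cite{hun}, Brushlinskii and Kazhdan \cite{bk},
and Lazarus \cite{laz}. Recently Kim \cite{kim} has constructed isentropic cavity flows
that are $C^\infty$ across the sonic line, under restrictions on $\gamma$ and for
discrete values of $\lambda$.

Non-isentropic cavity flows were constructed rigorously by Jenssen and Tsikkou
\cite{jt}. They gave ten sufficient conditions on $(n,\gamma,\lambda,\kappa)$ and
checked them in examples with $n=2,3$ and $\gamma=\frac53,\frac75,3$. Our aim is to give
a simpler proof of their existence theorem. The proof turns out to work for all $n\geq 2$
and all $\gamma>1$.

\subsection{The vacuum interface}\label{vac}
We place the interface at $x=-1$. For $t<0$ the gas then occupies the region
\begin{equation}\label{region}
 r>r_0(t):=|t|^{1/\lambda},
\end{equation}
and the ball of radius $r_0(t)$ is empty. Two boundary conditions are required: the
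interface moves with the gas, and the pressure vanishes there. That is,
\begin{equation}\label{bc}
 u(t,r)\to r_0'(t)\quad\text{and}\quad p(t,r)\to0\qquad\text{as }r\downarrow r_0(t).
\end{equation}
When $\lambda>1$ the acceleration of the interface,
\begin{equation}\label{acc}
 r_0''(t)=-\frac{\lambda-1}{\lambda^2}\,|t|^{\frac1\lambda-2},
\end{equation}
is finite and non-zero for all $t<0$. If $u$ is $C^1$ up to the interface, as it will be
below, then \eqref{mom} and \eqref{bc} show that $p_r/\rho$ tends to
$-r_0''(t)\in(0,\infty)$ there. This is the physical vacuum condition.

\section{Main result and outline}\label{outline}
The following statement contains the main theorem of \cite{jt} (Theorem 2.1 there).

\begin{theorem}\label{thm}
Let $n\geq2$ and $\gamma>1$ be arbitrary, and set
\begin{equation}\label{choice}
 \lambda=1+\frac{(n-1)(\gamma-1)}{\gamma+2},\qquad \kappa=2(\lambda-1).
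\end{equation}
Then \eqref{e1}--\eqref{e3} has a radial, self-similar solution \eqref{ansatz} on
$\{t<0,\ r>r_0(t)\}$, surrounding a spherical cavity which collapses at the origin at
$t=0$, with the following properties.
\begin{enumerate}
\item[(i)] The solution is classical ($C^1$) in the fluid region, with $\rho,c>0$. At no
 time is its entropy constant in space.
\item[(ii)] The interface is a material surface, along which $p$, $\rho$, and $c$ vanish.
 Its acceleration is finite and non-zero for $t<0$.
\item[(iii)] The velocity and the sound speed blow up at collapse. More precisely, the
 flow variables have limits as $t\uparrow0$ for each $r>0$, and these are
 \[
  u(0,r)=-\tfrac{\nu}{\lambda}r^{1-\lambda},\qquad
  c(0,r)=\tfrac{\omega}{\lambda}r^{1-\lambda},\qquad
  \rho(0,r)=R_\infty r^\kappa
 \]
 for some constants $\nu,\omega,R_\infty>0$.
\item[(iv)] The amounts of mass, momentum, and energy in any bounded set are bounded,
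 uniformly for $t\leq0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\kappa>0$, the density in these flows stays locally bounded. The examples in
\cite{jt} include some with $\kappa<0$, in which the density blows up as well. This is not
asserted in their theorem, and we do not reproduce those examples.
\end{remark}

The route through the phase plane is the one followed in \cite{hun,laz,jt}. With the
labels of \cite{laz}, a trajectory starts at the point $P_2$, which represents the
interface, crosses the sonic line at a point $P_6$, and ends at the point $P_1$, which
represents $x=0$. We take from \cite{jt} the plan of using two trapping regions, and also
the trajectory along which to leave $P_2$. Explicit barrier curves are a familiar tool for
these ODEs (see \cite{jls} for converging shocks), and our changes of variables are
instances of the classical blow-up of a critical point.

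The simplification comes from combining the choice $\kappa=2(\lambda-1)$ with the phase
variable $k$ defined in \eqref{W} below. The level lines $k=0$ and $k=\lambda$ are then
barriers along the whole route. This replaces the study in \cite{jt} of the monotonicity
of the nullclines, of their intersections, and of the discriminant and characteristic
slopes at $P_6$. Moreover, the degenerate point $P_2$ becomes a hyperbolic saddle in our
variables.

Section \ref{ss} derives the ODEs, and Section \ref{conds} imposes two conditions,
(A) and (B), on $\lambda$. The pieces of the trajectory are built in Section \ref{crit}
and assembled in Section \ref{conclude}. Section \ref{concrete} checks that \eqref{choice}
satisfies (A) and (B).

\section{Self-similar flows with uniform pressure at collapse}\label{ss}
\subsection{The similarity ODEs}\label{odes}
From now on
\[
 \mu:=\lambda-1>0\qquad\text{and}\qquad\kappa=2\mu .
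\]
We regard the profiles as functions of $s:=\log(r/r_0(t))\in(0,\infty)$, so that
$x=-e^{-\lambda s}$, and write a dot for $\frac{d}{ds}$. In terms of
\[
 W:=1+V\qquad\text{and}\qquad Y:=C^2/W
\]
the ansatz \eqref{ansatz} reads
\begin{equation}\label{flow}
 \rho=r^{2\mu}R,\qquad u=\frac{r}{\lambda|t|}V,\qquad
 c=\frac{r}{\lambda|t|}\sqrt{WY},\qquad\text{where}\quad
 \frac r{|t|}=r^{-\mu}e^{\lambda s}.
\end{equation}
In particular, $p=\rho c^2/\gamma$ is a function of $s$ alone. We seek $C^1$ profiles with
$0<W<1$ and $Y,R>0$.

The operator $\mathcal D:=\lambda|t|(\partial_t+u\partial_r)$ satisfies
\[
 \mathcal Ds=W,\qquad \mathcal D\log r=V,\qquad \mathcal D\log\tfrac{r}{|t|}=V+\lambda,
\]
and $\lambda|t|(u_r+\frac{mu}{r})=nV+\dot W$. Hence \eqref{mass}--\eqref{ener} become
\begin{align}
 2\mu V+W\dot R/R+(nV+\dot W)&=0,\label{mass2}\\
 V(V+\lambda)+W\dot W+\tfrac1\gamma WY\dot p/p&=0,\label{mom2}\\
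 2(V+\lambda)+\dot W+W\dot Y/Y+(\gamma-1)(nV+\dot W)&=0.\label{ener2}
\end{align}
The sum of \eqref{mass} and \eqref{ener} gives $W\dot p/p=-\gamma(nV+\dot W)$. Given
these two equations, \eqref{mom2} is therefore equivalent to
\begin{equation}\label{mom3}
 V(V+\lambda)+W\dot W-Y(nV+\dot W)=0.
\end{equation}
Now introduce the unknown $k:=-\dot V/V$. Its definition, \eqref{ener2}, and
\eqref{mom3} take the form
\begin{align}
 \dot W&=(1-W)k,\label{W}\\
 W\dot Y&=Y\,H(W,k),\label{Y}\\
 (Y-W)(n-k)&=\mu-mW,\label{alg}
\end{align}
where
\begin{equation}\label{H}
 H(W,k):=\gamma(k_0-k)(1-W)-2\lambda W,\qquad k_0:=\frac{n(\gamma-1)-2\mu}{\gamma}.
\end{equation}
The remaining equation \eqref{mass2} determines $R$ by a quadrature:
\begin{equation}\label{R}
 \frac{\dot R}{R}=\frac{(1-W)(n+2\mu-k)}{W}.
\end{equation}
These steps are reversible. Thus profiles as above yield an Euler flow if and only if
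\eqref{W}--\eqref{alg} and \eqref{R} hold.

\subsection{Strategy}\label{strategy}
By a \emph{solution} we shall mean a triple $(W,Y,k)$ which satisfies
\eqref{W}--\eqref{alg} on an $s$-interval, with $W,Y$ of class $C^1$ and $k$ continuous.
Solutions can be translated in $s$. They can also be joined. Indeed, if two solutions on
adjacent intervals have the same limit $(W,Y,k)$ at the common end point, and $W>0$ there,
then $\dot W$ and $\dot Y$ have matching limits by \eqref{W} and \eqref{Y}.

Off the sonic line $Y=W$ (that is, $C=1+V$) we can solve \eqref{alg} for $k$:
\begin{equation}\label{K}
 k=K(W,Y):=n-\frac{\mu-mW}{Y-W}.
\end{equation}
This turns \eqref{W}--\eqref{Y} into a planar system for $(W,Y)$, which we use at the two
ends of the trajectory. In the middle we solve \eqref{alg} for $Y$ instead:
\begin{equation}\label{Yk}
 Y=\mathcal Y(W,k):=W+\frac{\mu-mW}{n-k}.
\end{equation}
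The sonic line is then crossed where $W$ equals
\[
 w:=\mu/m .
\]
Besides existence and uniqueness for ODEs, we use two textbook facts about smooth planar
vector fields \cite[Chapters VII and IX]{hart}.
\begin{itemize}
\item \emph{Unstable manifolds.} If the Jacobian at an equilibrium has one positive and
 one negative eigenvalue, then the field is tangent to a smooth curve which passes through
 the equilibrium in the eigendirection of the positive eigenvalue.
\item \emph{Limit sets.} A forward orbit which stays in a compact set approaches its
 $\omega$-limit set. This set is non-empty and is a union of complete orbits.
\end{itemize}

\section{Restricting $\lambda$ in terms of $n$ and $\gamma$}\label{conds}
In Sections \ref{crit} and \ref{conclude} we assume
\begin{itemize}
\item[(A)] $0<\mu<\dfrac{m(\gamma-1)}{\gamma+1}$,\medskip
\item[(B)] $(\gamma+2)\mu>m\gamma-n$.
\end{itemize}
Each condition provides one sign. Condition (A) says that
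$0<w<\frac{\gamma-1}{\gamma+1}$. It gives $w<1$, $\lambda<n$, and
\[
 H(w,0)=n(\gamma-1)(1-w)-2(\mu+w)=n\big[(\gamma-1)-(\gamma+1)w\big]>0 .
\]
By \eqref{H} this forces $k_0>0$, so $H(\cdot,0)$ is decreasing. We fix
$\hat W\in(w,1)$ with $H(\hat W,0)>0$, and obtain
\begin{equation}\label{signA}
 H(W,0)>0\qquad\text{for }0\leq W\leq\hat W.
\end{equation}
Condition (B) says that $k_0<\lambda$. It gives
\begin{equation}\label{signB}
 H(W,\lambda)+\lambda W=\gamma(k_0-\lambda)(1-W)-\lambda W<0
 \qquad\text{for }0\leq W\leq1 .
\end{equation}
We also record that
\begin{equation}\label{lines}
 \mathcal Y(W,0)=\frac{W+\mu}{n},\qquad \mathcal Y(W,\lambda)=a(1-W),\qquad
 \text{where}\quad a:=\frac{\mu}{n-\lambda}=\frac{w}{1-w}.
\end{equation}

\section{Critical points and trapping regions}\label{crit}
\subsection{Leaving the interface point $P_2$}

\begin{lemma}\label{start}
There is a solution on an interval $[0,s_1]$ with $W(0)=0$, $k(0)=k_0$, and $Y>0$, such
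that $0<W<w$ and $0<k<\lambda$ on $(0,s_1]$.
\end{lemma}

\begin{proof}
Let $\sigma:=\mu/(n-k_0)>0$. The function $K$ is smooth near $(W,Y)=(0,\sigma)$, with
$K=k_0$ and $K_Y=\mu/\sigma^2$ at this point. Since $H(0,k_0)=0$, the vector field
\[
 \big(\,W(1-W)K,\ Y\,H(W,K)\,\big)
\]
vanishes there, and its Jacobian is
\[
 \begin{pmatrix}k_0&0\\ *&-\gamma\mu/\sigma\end{pmatrix}.
\]
The vertical direction belongs to the negative eigenvalue. The unstable manifold is
therefore locally a smooth graph $Y=y(W)$ with $y(0)=\sigma$, along which
$W(1-W)K\,y'=y\,H(W,K)$. Solve the regular scalar problem
\[
 \dot W=(1-W)K(W,y(W)),\qquad W(0)=0,
\]
and put $Y=y(W)$, $k=K(W,Y)$. This is a solution. As $\dot W(0)=k(0)=k_0\in(0,\lambda)$,
the inequalities hold when $s_1>0$ is small.
\end{proof}

\subsection{First trapping region: the sonic point $P_6$}
Consider the rectangle
\[
 \mathcal T_1:=\{(W,k)\,:\,0<W\leq\hat W,\ 0\leq k\leq\lambda\},
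\]
which extends to both sides of $W=w$. Since $\mathcal Y$ is monotone in $k$,
\eqref{lines} shows that $\mathcal Y>0$ on $\mathcal T_1$. The point of the next lemma is
that the limit $k_*$ is the same from both sides.

\begin{lemma}\label{sonic}
There is a number $k_*\in(0,\lambda)$ with the following property. For each
$(W_1,k_1)\in\mathcal T_1$ with $W_1\neq w$ there is a solution on a bounded interval,
with $(W,k)\in\mathcal T_1$, such that $(W,k)=(W_1,k_1)$ at one end point and
\[
 (W,Y,k)\to(w,w,k_*)
\]
at the other. The latter is the right end point if $W_1<w$, and the left one if $W_1>w$.
\end{lemma}

\begin{proof}
If $Y=\mathcal Y(W,k)$ and \eqref{W} holds, then
\[
 \dot Y=\frac{(1-W)k(1-k)}{n-k}+\frac{\mu-mW}{(n-k)^2}\,\dot k .
\]
Thus \eqref{Y} is equivalent to $(\mu-mW)\dot k=(n-k)^2E(W,k)$, where
\[
 E(W,k):=\frac{\mathcal Y(W,k)}{W}H(W,k)-\frac{(1-W)k(1-k)}{n-k}.
\]
We therefore consider the system
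\begin{equation}\label{tau}
 \frac{dW}{d\tau}=m(w-W)(1-W)k,\qquad \frac{dk}{d\tau}=(n-k)^2E(W,k),
\end{equation}
which is smooth for $W>0$, $k<n$. The line $W=w$ is invariant. Any orbit off this line
becomes a solution when it is reparametrized by $ds=m(w-W)\,d\tau$.

By \eqref{signA}--\eqref{lines}, we have for $0<W\leq\hat W$ that
\begin{equation}\label{edges}
 E(W,0)=\frac{W+\mu}{nW}H(W,0)>0,\qquad
 E(W,\lambda)=\frac{a(1-W)}{W}\big[H(W,\lambda)+\lambda W\big]<0 .
\end{equation}
Since $\mathcal Y(w,k)=w$, the function $(n-k)E(w,k)$ is a quadratic polynomial in $k$.
By \eqref{edges} it has exactly one zero $k_*$ in $(0,\lambda)$. It is positive on
$[0,k_*)$ and negative on $(k_*,\lambda]$.

Now follow the orbit of \eqref{tau} from $(W_1,k_1)$ for $\tau\geq0$. By \eqref{edges},
$k$ stays in $[0,\lambda]$, and so $W$ moves monotonically toward $w$. The orbit thus
remains in a compact subset of $\mathcal T_1$, and $W$ is constant on its $\omega$-limit
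set $\Omega$. Hence $\frac{dW}{d\tau}=0$ on $\Omega$. No point of $\Omega$ has $k=0$,
because the backward orbit of such a point leaves $\mathcal T_1$. It follows that
$\Omega$ lies on the line $W=w$. On this line the backward orbit of every point other than
$(w,k_*)$ leaves $\mathcal T_1$, by the signs of $E(w,\cdot)$. Therefore
$(W,k)\to(w,k_*)$, and $Y\to w$, as $\tau\to\infty$.

Finally, $ds=dW/((1-W)k)$ and $k\to k_*>0$, so $s$ has a finite limit as
$\tau\to\infty$. It increases with $\tau$ if $W_1<w$, and decreases if $W_1>w$.
\end{proof}

\subsection{Second trapping region: reaching $P_1$}
We next start from the corner $(\hat W,\lambda)$ of $\mathcal T_1$ and let $s$ increase.

\begin{lemma}\label{far}
For any $\hat s$ there is a solution on $[\hat s,\infty)$ which starts at
$(W,Y,k)=(\hat W,a(1-\hat W),\lambda)$ and satisfies $\hat W\leq W<1$, $Y>0$, and
$\lambda\leq k<n$. The limits
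\begin{equation}\label{limits}
 \nu:=\lim_{s\to\infty}e^{\lambda s}(1-W)\qquad\text{and}\qquad
 \omega:=\lim_{s\to\infty}e^{\lambda s}\sqrt{Y}
\end{equation}
exist, and they are finite and positive.
\end{lemma}

\begin{proof}
On the triangle
\[
 \mathcal T_2:=\{(W,Y)\,:\,\hat W\leq W\leq1,\ 0\leq Y\leq a(1-W)\}
\]
we have $W-Y\geq\frac{W-w}{1-w}>0$. Hence $K=n-m\frac{W-w}{W-Y}$ is smooth on
$\mathcal T_2$ and satisfies $\lambda\leq K<n$, with $K=\lambda$ on the upper side
$Y=a(1-W)$.

Consider \eqref{W}--\eqref{Y} with $k=K(W,Y)$. The lines $W=1$ and $Y=0$ are invariant.
At points of $\mathcal T_2$ with $W<1$ we have $\dot W>0$, and at those on the upper side
\eqref{signB} gives
\[
 \frac{d}{ds}\big[Y-a(1-W)\big]=\frac YW\big[H(W,\lambda)+\lambda W\big]<0 .
\]
So the solution exists and stays in $\mathcal T_2$ for all $s\geq\hat s$, with $W<1$ and
$Y>0$.

Since $k\geq\lambda$, \eqref{W} shows that $1-W$, and hence $Y$, is $O(e^{-\lambda s})$.
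As $K(1,0)=\lambda$, the same is true of $k-\lambda$. Both
\[
 \frac{d}{ds}\log\big(e^{\lambda s}(1-W)\big)=\lambda-k\qquad\text{and}\qquad
 \frac{d}{ds}\log\big(e^{2\lambda s}Y\big)=\frac{\gamma(k_0-k)(1-W)}{W}
\]
are thus integrable on $[\hat s,\infty)$, which proves \eqref{limits}.
\end{proof}

\section{Concluding argument}\label{conclude}
We translate the following four solutions in $s$ so that their intervals follow one
another:
\begin{enumerate}
\item the solution on $[0,s_1]$ from Lemma \ref{start};
\item the solution from Lemma \ref{sonic} which runs from $(W(s_1),k(s_1))$ to $(w,k_*)$;
\item the solution from Lemma \ref{sonic} which runs from $(w,k_*)$ to $(\hat W,\lambda)$;
\item the solution from Lemma \ref{far}.
\end{enumerate}
At each junction the values of $W>0$ and $k$ agree, and hence so do those of
$Y=\mathcal Y(W,k)$. By Section \ref{strategy} we obtain a single solution on
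$[0,\infty)$. It satisfies $0<W<1$, $Y>0$, and $k<n$ for $s>0$.

Let $R$ be a positive solution of \eqref{R} on $(0,\infty)$. The right-hand side of
\eqref{R} is continuous and exceeds $2\mu(1-W)/W$. It is not integrable at $s=0$, where
$W\sim k_0s$, and it is $O(e^{-\lambda s})$ as $s\to\infty$. Thus $R$ is $C^1$, and it
increases from $R(0+)=0$ to a finite limit $R_\infty>0$. We define the flow by
\eqref{flow}, that is,
\begin{equation}\label{final}
 \rho=r^{2\mu}R,\qquad
 u=-\frac{r^{-\mu}}{\lambda}\,e^{\lambda s}(1-W),\qquad
 c=\frac{r^{-\mu}}{\lambda}\,e^{\lambda s}\sqrt{WY},
\end{equation}
and verify the four assertions of Theorem \ref{thm}.

\smallskip
(i) By Section \ref{odes}, \eqref{final} is a $C^1$ Euler flow in the region
\eqref{region}, with $\rho,c>0$. Its entropy is $-2\gamma\mu c_v\log r$ plus a function of
$s$ which has a finite limit as $s\to\infty$. Hence $S(t,r)\to-\infty$ as $r\to\infty$
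for each $t$, and $S(t,\cdot)$ is not constant.

\smallskip
(ii) As $s\downarrow0$ we have $W\to0$ and $R\to0$, while $Y$ stays bounded. So $\rho$,
$c$, and $p$ tend to zero at the interface. The velocity is $C^1$ up to the interface,
where it equals $-r_0(t)/(\lambda|t|)=r_0'(t)$. This proves \eqref{bc}, and the
acceleration is given by \eqref{acc}.

\smallskip
(iii) For fixed $r>0$ we have $s\to\infty$ as $t\uparrow0$. The stated limits follow from
\eqref{limits} and \eqref{final}, and $u(0,r)$, $c(0,r)$ are unbounded as $r\downarrow0$
because $\mu>0$. By \eqref{final}, $|u|$ and $c$ also grow like $|t|^{-\mu/\lambda}$ along
each curve $s=\text{const}>0$.

\smallskip
(iv) The three functions of $s$ in \eqref{final} are continuous, with finite limits at
$0$ and $\infty$, and are therefore bounded. Since $\eps=c^2/(\gamma(\gamma-1))$, there is
a constant $M$ such that
\[
 \rho\leq Mr^{2\mu},\qquad \rho|u|\leq Mr^{\mu},\qquad \rho\mathcal E\leq M
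\]
throughout the gas, for all $t\leq0$. Integration over a bounded set gives the claim.

\smallskip
The conclusions of Theorem \ref{thm} thus hold for $\lambda=1+\mu$ and $\kappa=2\mu$
whenever $\mu$ satisfies (A) and (B).

\section{A choice of parameters satisfying conditions (A) and (B)}\label{concrete}
For any $n\geq2$ and $\gamma>1$, the value $\mu=\frac{m(\gamma-1)}{\gamma+2}$ in
\eqref{choice} clearly satisfies (A). It also satisfies (B), since
\[
 (\gamma+2)\mu=m\gamma-m>m\gamma-n .
\]
This completes the proof of Theorem \ref{thm}.\qed

\medskip
For the six pairs $(n,\gamma)$ singled out in \cite{jt}, the exponents $(\lambda,\kappa)$
given by \eqref{choice} are as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
 &\gamma=\frac53&\gamma=\frac75&\gamma=3\\ \hline
 n=2&(\frac{13}{11},\frac{4}{11})&(\frac{19}{17},\frac{4}{17})&(\frac75,\frac45)\\
 n=3&(\frac{15}{11},\frac{8}{11})&(\frac{21}{17},\frac{8}{17})&(\frac95,\frac85)
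\end{array}
\]

\end{document}
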